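# A short proof of almost isometric rigidity for Orlicz sequence spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rancourt and Fakhoury proved that almost isometric embeddings of certain Orlicz sequence spaces almost preserve disjointness and, under a further hypothesis, basic vectors. They deduced that some of these spaces are guarded Fraïssé but not ω-categorical. We derive each of the two rigidity theorems, independently and in a few lines, from the convexity of $M(\sqrt{s})$. We never differentiate the norm, and our hypotheses are weaker.

## 1. Introduction

Scalars are real. An *Orlicz function* is an even convex function $M:\mathbb R\to[0,\infty)$ that vanishes exactly at $0$. For a sequence $x=(x_k)$ put
$$\rho(x)=\rho_M(x)=\sum_k M(x_k),\qquad \|x\|=\inf\{\lambda>0:\rho(x/\lambda)\le1\}.$$
The space $\ell_M$ consists of the sequences of finite norm, and $\ell_M^n$ is the span of the first $n$ basic vectors $e_1,\dots,e_n$. Two vectors are *disjoint* if their supports are. A *$K$-embedding* is a linear map $T$ with $K^{-1}\|x\|\le\|Tx\|\le K\|x\|$ for all $x$.

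### Previous work

De Rancourt and Fakhoury [2] call $M$ *good* if it is $C^3$ on $[0,\infty)$, $M'''$ is increasing, $M(t)=o(t^3)$ at $0$, and
$$\limsup_{t\downarrow0}\frac{tM^{(i)}(t)}{M^{(i-1)}(t)}<\infty\qquad(i=1,2,3).$$
They prove the following.

* Almost isometric embeddings between the spaces of two good functions almost preserve disjointness [2, Theorem 1.6].
* Suppose that $M$ is good, that $M(1)=1$, and that for each $\eta>0$ there is $\alpha(\eta)>1$ with
$$M(st)\ge\alpha(\eta)M(s)M(t)\qquad(0<s,t\le1-\eta).\tag{1}$$
Then almost isometric embeddings almost preserve basic vectors up to sign, and $\ell_M$ is cofinally Fraïssé [2, Theorem 1.8, Corollary 1.10].
* For $M(t)=t^pe^{t-1}$ with $p>3$, the space $\ell_M$ is guarded Fraïssé, is not ω-categorical, contains no copy of $\ell_2$, and has non-closed age [2, Theorem 1.11]. This answers questions from [1].

In [2], all of these rest on the first theorem. Its proof adapts the differential method of Randrianantoanina [5]. It bounds all partial derivatives of $(\tau,\lambda)\mapsto\rho((x+\tau y)/\lambda)$ up to order three, applies the implicit function theorem, and derives a uniform Taylor expansion of the norm.

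Two older results lie behind our approach. Lamperti [3, Theorem 2.1] showed that
$$M(\xi+\zeta)+M(\xi-\zeta)\ge2M(\xi)+2M(\zeta)$$
when $M(\sqrt s)$ is convex. Part (a) of our lemma is this inequality, summed over coordinates.

Raynaud [6, Proposition 5.2, Corollary 5.3] used 2-convexity to show that isometric embeddings between Banach lattices that are $r$-convex with constant one, $r>2$, preserve disjointness if the target norm is strictly monotone. Combined with ultrapowers and uniform monotonicity, this offers a second, non-quantitative route to the first theorem of [2]. Our Theorem 1 is a direct, quantitative counterpart of his result for Orlicz spaces, and does not use it.

### Results

Call an Orlicz function $M$ *admissible* if $s\mapsto M(\sqrt s)$ is convex on $[0,\infty)$ and $\limsup_{t\downarrow0}M(2t)/M(t)<\infty$. For such $M$, take $b>0$ with $M(b)=1$ and set
$$q=\sup_{0<t\le2b}\frac{tM'_+(t)}{M(t)}.$$
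Since $M(t)\le tM'_+(t)\le M(2t)$, we have $1\le q<\infty$.

**Theorem 1.** *Let $M$ be admissible. Let $N$ be an Orlicz function such that $N(t)/t^p$ is nondecreasing on $(0,\infty)$ for some $p>2$, and let $X=\ell_N$ or $\ell_N^n$. Let $T:X\to\ell_M$ be a $(1+\delta)$-embedding, where $0<\delta\le1$, and put*
$$\varepsilon=4\,(3q\,\delta^{1-2/p})^{1/q}.$$
*Then for all disjoint $u,v\in X$ there are disjoint $f,g\in\ell_M$ with $\|Tu-f\|\le\varepsilon\|u\|$ and $\|Tv-g\|\le\varepsilon\|v\|$.*

**Theorem 2.** *Let $M$ be admissible with $M(1)=1$, and define $a\in(0,1)$ by $M(a)=1/2$. Suppose that for every $\eta\in(0,1)$ there is $\alpha>1$ such that*
$$M(at)\ge\tfrac{\alpha}{2}M(t)\qquad(0\le t\le1-\eta).\tag{2}$$
*Let $X=\ell_M$ or $\ell_M^n$ with $n\ge2$. For every $\varepsilon>0$ there is $\delta>0$, independent of $n$, such that every $(1+\delta)$-embedding $T:X\to\ell_M$ maps each $e_i$ to within $\varepsilon$ of some $\pm e_k$.*

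**Theorem 3.** *Under the hypotheses of Theorem 2, $\ell_M$ is cofinally Fraïssé and guarded Fraïssé, but not ω-categorical. These hypotheses hold for $M(t)=|t|^pe^{|t|-1}$ with $p\ge2$, and then $\ell_M$ is isomorphic to $\ell_p$. If $p>2$, this space contains no isomorphic copy of $\ell_2$ and its age is not closed.*

The terms in Theorem 3 are recalled in Section 5.

The main novelty is the proofs. In particular, basis preservation and the Fraïssé properties need no disjointness theorem at all. We also remove the smoothness assumptions, obtain a power-type estimate in Theorem 1, and enlarge the range of $p$. The case $p=2$ of Theorem 3 gives a guarded Fraïssé renorming of $\ell_2$ that is not isometric to $\ell_2$. The condition $p>2$ in Theorem 1 is sharp, as rotations of $\ell_2$ show.

### These statements contain those of [2]

Let $M$ be good. Its derivatives of order at most three vanish at $0$, so $M'''\ge0$ and
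$$\frac{M(t)}{t^3}=\frac12\int_0^1(1-r)^2M'''(rt)\,dr,\qquad \frac{M'(t)}{t}=t\int_0^1(1-r)M'''(rt)\,dr.$$
Both expressions are nondecreasing in $t>0$. The first shows that $M$ can serve as $N$ in Theorem 1, with $p=3$. The second shows that $M(\sqrt s)$ is convex. Integrating $M'(s)/M(s)\le C/s$ over $[t,2t]$ bounds $M(2t)/M(t)$ near $0$. So $M$ is admissible. Finally, (1) gives (2) with $\alpha=\alpha(\min(\eta,1-a))$.

Two necessary conventions are implicit in [2]. Its Theorem 1.6 is proved for unit vectors, and scaling shows that some normalization is needed. Its Theorem 1.8 requires $n\ge2$, since an isometric embedding of $\ell_M^1$ can send $e_1$ to any unit vector.

## 2. Two consequences of convexity

We first recall the standard relations between norm and modular. For any Orlicz function, monotone convergence and the inequality $M(st)\le sM(t)$ for $0\le s\le1$ give
$$\|x\|\le1\iff\rho(x)\le1,\qquad\qquad \|x\|\le\max(1,\rho(x)).\tag{3}$$
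For admissible $M$ we also have
$$\|x\|^q\le\rho(x)\le\|x\|\qquad\text{whenever }\|x\|\le1.\tag{4}$$
The upper bound follows from convexity. For the lower bound, let $\|x\|/2<s<\|x\|$. The coordinates of $x/s$ are bounded by $2b$, and $M(t)/t^q$ is nonincreasing on $(0,2b]$ by the choice of $q$. Hence $\rho(x)\ge s^q\rho(x/s)\ge s^q$. Now let $s\uparrow\|x\|$.

Write $|x|\wedge|y|$ for the coordinatewise minimum of $|x|$ and $|y|$. A condition involving $\pm$ inside a norm is required for both signs.

**Lemma.** *Let $M$ be admissible, $x,y\in\ell_M$ and $t>0$.*

*(a) If $\|x\pm y\|\le1$, then $\rho(x)+\rho(y)\le1$.*

*(b) If $\|x\pm ty\|\le1$, then $\rho(x)+t^2\rho(|x|\wedge|y|)\le1$.*

*Proof.* The function $\psi(s)=M(\sqrt s)$ is convex and increasing, with $\psi(0)=0$. If $\|x\pm ty\|\le1$, then midpoint convexity gives
$$\sum_k\psi(x_k^2+t^2y_k^2)\le\frac{\rho(x+ty)+\rho(x-ty)}2\le1.$$
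For (a), take $t=1$ and use $\psi(A+B)\ge\psi(A)+\psi(B)$.

For (b), note that if $0<m\le A$, the slope of $\psi$ over $[A,A+t^2m]$ is at least its slope over $[0,m]$. That is,
$$\psi(A+t^2m)\ge\psi(A)+t^2\psi(m),$$
which also holds for $m=0$. Apply this with $A=x_k^2$ and $m=\min(x_k^2,y_k^2)$, and sum over $k$. ∎

## 3. Proof of Theorem 1

The claim is trivial if $u$ or $v$ is zero, so by scaling assume $\|u\|=\|v\|=1$. Put $K=1+\delta$ and $t=\delta^{1/p}\le1$. By disjointness,
$$\rho_N(u\pm tv)=\rho_N(u)+\rho_N(tv)\le1+t^p=K,$$
so $\|u\pm tv\|\le K$ by (3).

Hence $x=K^{-2}Tu$ and $y=K^{-2}Tv$ satisfy $\|x\pm ty\|\le1$ and $K^{-3}\le\|x\|\le1$. For $z=|x|\wedge|y|$, part (b) of the lemma and (4) give
$$t^2\|z\|^q\le t^2\rho(z)\le1-\rho(x)\le1-K^{-3q}\le3q\delta.$$
Thus $\bigl\||Tu|\wedge|Tv|\bigr\|=K^2\|z\|\le\varepsilon$.

Let $f$ be the restriction of $Tu$ to the set where $|Tu|\ge|Tv|$, and let $g$ be the restriction of $Tv$ to the complement. Then $f$ and $g$ are disjoint, and both $|Tu-f|$ and $|Tv-g|$ are at most $|Tu|\wedge|Tv|$. ∎

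## 4. Proof of Theorem 2

Choose $\eta\in(0,1)$ with $2\eta+(1-M(1-\eta))^{1/q}\le\varepsilon$, and take $\alpha$ from (2). Choose $\delta\in(0,\eta]$ so that $K=1+\delta$ satisfies $K^{2q}<(1+\alpha)/2$.

Given $T$ and $i$, pick $j\ne i$ and put $x=Te_i/K$ and $y=Te_j/K$. Their norms lie in $[K^{-2},1]$, so their coordinates lie in $[-1,1]$. Since $\rho(ae_i\pm ae_j)=1$, we have $\|ax\pm ay\|\le1$. Note also that (2) implies $M(at)\ge M(t)/2$ on all of $[0,1]$.

If $|x_k|\le1-\eta$ for every $k$, then part (a) of the lemma and (4) give
$$1\ge\rho(ax)+\rho(ay)\ge\frac{\alpha\rho(x)+\rho(y)}2\ge\frac{1+\alpha}{2}K^{-2q}>1,$$
which is absurd. So $|x_k|>1-\eta$ for some $k$. By (4),
$$\|x-x_ke_k\|^q\le\rho(x)-M(x_k)\le1-M(1-\eta).$$
With $\theta=\operatorname{sgn}x_k$, we conclude that
$$\|Te_i-\theta e_k\|\le\|Te_i-x\|+\|x-x_ke_k\|+|x_k-\theta|\le\delta+(1-M(1-\eta))^{1/q}+\eta\le\varepsilon.\qquad∎$$

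## 5. Proof of Theorem 3

We use the definitions of [1, 2]. Let $Y$ be a separable Banach space and $\operatorname{Iso}(Y)$ its group of surjective linear isometries. For finite-dimensional subspaces $E\subseteq F\subseteq Y$, let $H(E,F,\varepsilon)$ be the following statement:

> There is $\delta>0$ such that for any two $(1+\delta)$-embeddings $S,T:F\to Y$, some $U\in\operatorname{Iso}(Y)$ satisfies $\|(US-T)|_E\|\le\varepsilon$.

* $Y$ is *guarded Fraïssé* if for all $E$ and $\varepsilon>0$, some $F\supseteq E$ satisfies $H(E,F,\varepsilon)$.
* $Y$ is *cofinally Fraïssé* if for each $\varepsilon>0$ the spaces $F$ satisfying $H(F,F,\varepsilon)$ are cofinal. This means that for every finite-dimensional $E$ and every $\gamma>0$, the unit sphere of $E$ lies within distance $\gamma$ of the unit sphere of some such $F$.
* $Y$ is *ω-categorical* if for every $n$ the metric quotient of $(B_Y)^n$ by $\operatorname{Iso}(Y)$ is compact, where $B_Y$ is the closed unit ball.
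* The *age* of $Y$ is the set of isometry classes of its finite-dimensional subspaces. Closedness refers to the Banach–Mazur distance.

The signed-permutation argument and the final contradiction below follow [2, Section 4].

**Fraïssé properties.** Fix $n\ge2$ and $\varepsilon>0$. Take $\delta\le1$ from Theorem 2 for the tolerance $\gamma=\min(\varepsilon/(2n),1/5)$. A $(1+\delta)$-embedding $T:\ell_M^n\to\ell_M$ sends each $e_i$ to within $\gamma$ of some $\theta_ie_{k_i}$, with $\theta_i=\pm1$. The $k_i$ are distinct, since $k_i=k_j$ with $i\ne j$ would give
$$\tfrac12\le\|T(\theta_ie_i-\theta_je_j)\|\le2\gamma.$$
So for two such embeddings $S,T$, some signed permutation $U$ of the coordinates satisfies $\|(US-T)e_i\|\le2\gamma$ for all $i\le n$. Then $\|US-T\|\le2n\gamma\le\varepsilon$. This proves $H(\ell_M^n,\ell_M^n,\varepsilon)$.

By (4), the contractive coordinate projections $P_n$ onto $\ell_M^n$ converge pointwise to the identity. The convergence is uniform on the unit ball of any finite-dimensional $E$. Hence the spaces $\ell_M^n$ are cofinal, and $\ell_M$ is cofinally Fraïssé.

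Given $E$, choose $n\ge2$ with $\|x-P_nx\|\le\varepsilon$ on $B_E$, and put $F=E+\ell_M^n$. For $(1+\delta)$-embeddings $S,T$ of $F$, choose $U$ as above for their restrictions to $\ell_M^n$. For $x\in B_E$,
$$\|(US-T)x\|\le\|(US-T)P_nx\|+4\|x-P_nx\|\le5\varepsilon.$$
So $\ell_M$ is guarded Fraïssé.

**Failure of ω-categoricity.** By Theorem 2, every isometry maps each $e_i$ to some $\pm e_k$, and by injectivity these indices $k$ are distinct. It therefore preserves $\|\cdot\|_\infty$. Define $c_m>0$ by $M(c_m)=1/m$, and put
$$w_m=c_m(e_1+\dots+e_m).$$
Then $\|w_m\|=1$ and $\|w_m\|_\infty=c_m\to0$. If the quotient of the unit ball were compact, there would be isometries $U_m$ such that a subsequence of $(U_mw_m)$ converges in norm. Its limit $w$ would satisfy $\|w\|=1$ and $\|w\|_\infty=0$, which is impossible.

**The examples.** Let $M(t)=|t|^pe^{|t|-1}$ with $p\ge2$. The function
$$M(\sqrt s)=e^{-1}\sum_{j\ge0}\frac{s^{(p+j)/2}}{j!}$$
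is convex, and $M(2t)/M(t)=2^pe^t$ for $t>0$. So $M$ is admissible. The identity $M(at)=M(a)M(t)e^{(1-a)(1-t)}$ for $t\ge0$ gives (2) with $\alpha=e^{(1-a)\eta}$.

Since $e^{-1}t^p\le M(t)\le t^p$ on $[0,1]$, we have $\|x\|\le\|x\|_p\le e^{1/p}\|x\|$. Thus $\ell_M$ is $\ell_p$ with an equivalent norm.

From now on let $p>2$. It is classical that $\ell_p$ then contains no isomorphic copy of $\ell_2$ [4, Section 2.a]. It remains to show that $\ell_p^2$ lies in the closure of the age of $\ell_M$, but not in the age.

Let $w_m'$ be $w_m$ shifted by $m$ places. If $|r|^p+|s|^p=1$, then
$$\rho(rw_m+sw_m')=|r|^pe^{c_m(|r|-1)}+|s|^pe^{c_m(|s|-1)}\in[e^{-c_m},1].$$
By (3) and (4), $\|rw_m+sw_m'\|$ lies in the same interval. Since $c_m\to0$, the space $\ell_p^2$ is in the closure of the age.

Suppose that $T:\ell_p^2\to\ell_M$ is an isometric embedding. Apply Theorem 1 with $N(t)=|t|^p$ and let $\delta\to0$. The unit vectors $x=Te_1$ and $y=Te_2$ form a limit of disjoint pairs, so they are disjoint. For $r=2^{-1/p}$ we have $\|rx+ry\|=1$, and $M(rt)<M(t)/2$ for all $t\ne0$. By (4),
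$$1=\rho(rx+ry)=\rho(rx)+\rho(ry)<\frac{\rho(x)+\rho(y)}2=1,$$
a contradiction. ∎
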